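\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Exc}{Exc}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Oss}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Notation}[theorem]{Notation}

\begin{document}

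\title[Isolated and standard varieties]{Isolated and standard varieties for Q.E.D.\ equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese's Q.E.D.\ equivalence is generated by birational maps, deformations with canonical singularities, and morphisms that are \'etale in codimension one. We answer his question of whether a variety can be isolated for this relation: for $g\ge 12$, every variety equivalent to a projective model of $A_g$ is birational to $A_g$. In the opposite direction, we show that the class of a smooth complete intersection depends only on its dimension and Kodaira dimension. As an application of the same methods, every projective fundamental group occurs for a surface equivalent to a product of two curves.
\end{abstract}

\maketitle

\section{Introduction}

Every curve of genus at least two deforms to an \'etale cover of a curve of genus two. Thus, up to deformations and \'etale covers, a curve is determined by its Kodaira dimension. To extend this to higher dimensions, Catanese \cite{Cat07} introduced \emph{Q.E.D.\ equivalence}. It is the equivalence relation on complete varieties with canonical singularities generated by:
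\begin{enumerate}
\item birational equivalence;
\item flat proper algebraic deformations over a connected base, all of whose fibers have canonical singularities;
\item \emph{quasi-\'etale} morphisms, that is, surjective morphisms which are \'etale outside a subset of codimension at least two in the source.
\end{enumerate}
We denote it by $\approx$. It preserves dimension and Kodaira dimension. A variety is \emph{standard} if it is equivalent to a product of curves, and \emph{isolated} if it is birational to every variety in its class.

Catanese proved that algebraic surfaces of Kodaira dimension at most one are standard. With Grunewald, he showed that certain quaternionic quotients of the bidisk give infinitely many classes of surfaces of general type. Each of these classes contains infinitely many birational types. He asked whether isolated varieties exist \cite[Question 3]{Cat07}, a problem repeated in \cite{BCP06}. He also asked for the classes of given dimension and Kodaira dimension \cite[Question 2]{Cat07}.

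In this paper we solve the first problem, and we solve the second among complete intersections.

\subsection{Isolated varieties}
Let $A_g$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$.

\begin{theorem}[Theorem \ref{thm:Ag}]\label{intro1}
For $g\ge 12$, every smooth projective model of $A_g$ is isolated.
\end{theorem}

The proof takes place on the canonical model of $A_g$, which Shepherd-Barron \cite{SB06} identified with the perfect cone compactification. The main point is that this singular variety has no first order deformations, even if the boundary is not required to deform. Our examples have dimension at least $78$. We do not construct isolated surfaces, nor isolated varieties with a smooth canonical model; the latter are also asked for in \cite{Cat07}.

\subsection{Complete intersections}
The second result shows that simple connectedness is far from enough to isolate a variety.

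\begin{theorem}[Theorem \ref{thm:ci}]\label{intro2}
Let $X$ be a smooth complete intersection of dimension $n\ge2$ in a projective space, with $\omega_X\cong\cO_X(k)$. If $k<0$ then $X\approx\bP^n$. If $k\ge0$ then $X\approx C^n$, where $C$ is a curve of genus $k+1$. In particular, two smooth complete intersections are equivalent if and only if they have the same dimension and Kodaira dimension.
\end{theorem}

For instance, the quintic threefold is equivalent to an abelian threefold. Surfaces with $k\le 0$, and cubic and quartic threefolds, are treated in \cite{Cat07}. To our knowledge the statement is new already for surfaces of degree at least five in $\bP^3$.

A cyclic cover of degree $d$ branched along $B$ is a chart for the orbifold pair $(Y,(1-\frac1d)B)$. The key step is that the multiplicity $d$ can be traded for $2$, keeping the orbifold canonical class fixed.

\begin{theorem}[Theorem \ref{thm:trade}]\label{intro3}
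Let $L$ be an ample, globally generated line bundle on a smooth projective variety $Y$, and let $d\ge2$. A cyclic $d$-fold cover of $Y$ branched along a smooth member of $|dL|$ is equivalent to a double cover branched along a smooth member of $|2(d-1)L|$.
\end{theorem}

\subsection{Applications to surfaces}
Combining these methods with generic projections, we find that the fundamental group alone never prevents a surface from being standard.

\begin{theorem}[Corollary \ref{cor:surfaces}]\label{intro4}
The fundamental group of any smooth projective variety is the fundamental group of a smooth standard surface of general type. If $Z\subset\bP^N$ is smooth and $\omega_Z\cong\cO_Z(a)$ for some $a\in\bZ$, then all smooth complete intersection surfaces in $Z$ of sufficiently large total degree are standard.
\end{theorem}

\subsection{Outline}
Section \ref{sec:back} collects facts on canonical singularities and gives a criterion for being isolated. In Section \ref{sec:Ag} we verify it for $A_g$. Section \ref{sec:covers}, which is independent of Section \ref{sec:Ag}, proves Theorem \ref{intro3}. We deduce Theorems \ref{intro2} and \ref{intro4} in Section \ref{sec:ci}.

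\subsection*{Conventions}
The ground field is $\bC$ and varieties are integral. We write $X^{\sm}$ for the smooth locus of $X$, and we use additive notation for line bundles. A variety is called \emph{canonical} if it has canonical singularities.

\section{Background on canonical singularities and canonical models}\label{sec:back}

We first list the results on canonical singularities that we use. We then follow canonical models through the operations which generate $\approx$.

\subsection{Covers and deformations}

\begin{Lemma}[{\cite[5.20 and 5.24]{KM98}}]\label{lem:KM}
Let $X\to X'$ be a finite quasi-\'etale morphism of normal varieties. Then $X$ is klt if and only if $X'$ is, and $X$ is canonical if $X'$ is. A normal double cover of a smooth variety $Y$, branched along $B$, is klt if and only if $(Y,\frac12B)$ is. For Gorenstein varieties, klt, canonical and rational singularities coincide.
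\end{Lemma}

\begin{theorem}[\cite{Kaw99}, \cite{Tak07}]\label{thm:KT}
Let $\cX\to C$ be a flat proper morphism to a smooth connected curve. If one fiber is canonical, then so are the nearby fibers, and so is $\cX$ near that fiber. If all fibers are canonical varieties, their plurigenera are constant.
\end{theorem}

\begin{Oss}\label{obs:family}
Consider a flat projective family over an open subset of an affine space. Any two fibers which are canonical varieties are equivalent.
\end{Oss}

Indeed, restrict to the line through the two points. The locus where the fiber is canonical is open in this line, hence connected, and the number of components of the fibers is constant on it.

\subsection{Canonical models}
A complete canonical variety $X$ of general type has a finitely generated canonical ring \cite{BCHM}. We denote its canonical model by $X^c$.

\begin{Lemma}\label{lem:qe}
Let $f:X\to X'$ be a quasi-\'etale morphism of complete canonical varieties, one of which is of general type. Then both are, and $f$ induces a finite quasi-\'etale morphism $X^c\to (X')^c$ of the same degree.
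\end{Lemma}

\begin{proof}
Choose $r$ with $rK_{X'}$ Cartier, so that $rK_X=f^*(rK_{X'})$. Pullback of forms gives an inclusion $R'\subset R$ of the section rings of these divisors. An element of $R_m$ is a section of $f_*\cO_X\otimes\cO(mrK_{X'})$. As $X'$ is normal, its characteristic polynomial has coefficients in $R'$. Hence $R$ is integral over $R'$ and both varieties are of general type. We get a finite morphism $\varphi:X^c\to(X')^c$ which is birationally $f$.

Since $R'\subset R$ is finite, for $m$ sufficiently divisible the elements of $R'_m$ have no common zero as sections of $mrK_{X^c}$. But each of them vanishes along the ramification divisor of $\varphi$. This divisor is therefore empty.
\end{proof}

\begin{Lemma}\label{lem:fam}
Let $\pi:\cX\to C$ be a flat proper family of canonical varieties over a smooth connected curve, with one fiber of general type. For $r$ sufficiently divisible,
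$$\cR(\cX/C):=\bigoplus_{m\ge0}\pi_*\cO(mrK_{\cX/C})$$
is a flat, finitely generated $\cO_C$-algebra. Its fiber at each $t\in C$ is the section ring of $rK_{X_t}$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:KT}, $\cX$ is canonical. Take $r$ with $rK_\cX$ Cartier. Finite generation follows from \cite{BCHM}, applied to a resolution which is projective over $C$. Each summand is locally free, and its fiber at $t$ injects into $H^0(X_t,mrK_{X_t})$. This injection is bijective for general $t$, hence for all $t$ since plurigenera are constant.
\end{proof}

The following criterion is sketched for smooth $A$ in the introduction of \cite{Cat07}.

\begin{Prop}\label{prop:crit}
Let $A$ be a projective canonical variety with $K_A$ ample. Assume that $\pi_1(A^{\sm})=1$, that $\Aut(A)=1$, and that $\Ext^1(\Omega^1_A,\cO_A)=0$. Then $A$ is isolated.
\end{Prop}

\begin{proof}
We show that being birational to $A$ is preserved by operations (2) and (3), in both directions.

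\emph{Quasi-\'etale morphisms.} By Lemma \ref{lem:qe}, it suffices to show that a finite quasi-\'etale morphism $\varphi:V\to V'$ of normal projective varieties has degree one when $V$ or $V'$ is $A$. By purity, $\varphi$ is \'etale over $(V')^{\sm}$. This settles the case $V'=A$. If $V=A$, then $\varphi^{-1}((V')^{\sm})$ is an open subset of $A^{\sm}$ whose complement has codimension at least two, so it is simply connected. Thus $\varphi$ is Galois, and its group embeds in $\Aut(A)=1$.

\emph{Deformations.} Two points of the base are joined by a chain of curves. So it is enough to treat a family $\cX\to C$ as in Lemma \ref{lem:fam}, with $X_0$ birational to $A$. Then $\cY=\Proj\cR(\cX/C)$ is flat and projective over $C$ with special fiber $A$. Since $A$ has no first order deformations, $\cY$ is formally trivial at $0$. Hence the scheme $\operatorname{Isom}_C(A\times C,\cY)$, which is locally of finite type, has a point over $\widehat{\cO}_{C,0}$. In particular it dominates $C$.

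It follows that for some finite surjective morphism $C'\to C$ of smooth curves, $\cX'=\cX\times_CC'$ is birational to $A\times C'$ over $C'$. Both total spaces are canonical, so $\cR(\cX'/C')\cong\cR(A\times C'/C')$. By Lemma \ref{lem:fam}, every fiber of $\cX'$ has canonical model $A$. The same then holds for $\cX$.
\end{proof}

\section{The class of the Siegel modular variety}\label{sec:Ag}

Here we check the three hypotheses of Proposition \ref{prop:crit} for the canonical model of $A_g$. Throughout the section $g\ge12$.

\subsection{The perfect cone compactification}
We have $A_g=\Gamma\backslash\bH_g$ with $\Gamma=\Sp(2g,\bZ)/\pm1$. The points of $\bH_g$ with nontrivial stabilizer form an analytic subset of codimension $g-1$. Its complement $\bH_g^\circ$ is therefore simply connected, and $A_g^{\sm}=\Gamma\backslash\bH_g^\circ$.

Let $A$ be the perfect cone compactification of $A_g$, let $D=A\setminus A_g$, and let $\lambda$ be the Hodge class. For a nef class $L$, let $\Exc(L)$ be the union of the subvarieties on which $L$ is not big.

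\begin{theorem}[\cite{SB06}, \cite{AS16}, \cite{SB16}]\label{thm:SB}
The variety $A$ is projective and canonical, $D$ is a prime divisor, and $K_A=(g+1)\lambda-D$ is ample. The Picard number of $A$ is two, and its nef cone is spanned by $\lambda$ and $12\lambda-D$. The locus $\Exc(12\lambda-D)$ is the closure of the locus of products with an elliptic curve.
\end{theorem}

We also need Mumford's description of the generic part of the boundary \cite[\S1]{Mum83}. Write a point of $\bH_g$ as
$$\begin{pmatrix}\tau&z\\ z^t&w\end{pmatrix},\qquad \tau\in\bH_{g-1},\quad z\in\bC^{g-1},\quad w\in\bC,$$
and set $q=e^{2\pi iw}$. Then $z$ gives a point of the principally polarized abelian variety $(B_\tau,\Theta)$ with period matrix $\tau$. The function $q$ is a fiber coordinate on a line bundle $\mathcal N$ over the family $\{B_\tau\}$, and the restriction $N$ of $\mathcal N$ to $B_\tau$ has class $-2\Theta$. For general $\tau$, a neighborhood of $B_\tau/\pm1$ in $A$ is the quotient of a neighborhood of $B_\tau$ in the total space of $\mathcal N$ by
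$$(\tau,z,q)\mapsto(\tau,-z,q).$$
The divisor $D$ is given by $q=0$. In particular, $B_\tau\setminus B_\tau[2]$ maps to $D\cap A^{\sm}$, and the quotient map is \'etale along it.

\subsection{Fundamental group and automorphisms}

\begin{Lemma}\label{lem:pi1}
$A^{\sm}$ is simply connected.
\end{Lemma}

\begin{proof}
The map $\Gamma=\pi_1(A_g^{\sm})\to\pi_1(A^{\sm})$ is surjective. For general $(\tau,z)$, a small circle $|q|=\varepsilon$ bounds a disk in $A^{\sm}$. It represents the transvection $w\mapsto w+1$, whose conjugates generate $\Sp(2g,\bZ)$.
\end{proof}

The next lemma is not new; it goes back to the work of Freitag, Weissauer and Tsuyumine on divisors in $A_g$ (see \cite{Tsu87}). Theorem \ref{thm:SB} gives a short proof.

\begin{Lemma}\label{lem:aut}
$\Aut(A)=1$.
\end{Lemma}

\begin{proof}
An automorphism $\sigma$ permutes the two boundary rays of the nef cone, hence their exceptional loci. The class $\lambda$ is the pullback of an ample class on the Satake compactification, and the map to the latter contracts exactly $D$. So $\Exc(\lambda)=D$, while $\Exc(12\lambda-D)$ has codimension $g-1$. Therefore $\sigma$ preserves $D$, and it restricts to an automorphism of $A_g^{\sm}$.

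Lift this to a biholomorphism of $\bH_g^\circ$. Since $\bH_g$ is isomorphic to a bounded convex domain, the lift and its inverse extend to $\bH_g$, by Riemann's extension theorem and the maximum principle. We obtain an element of $\Aut(\bH_g)=\Sp(2g,\mathbb R)/\pm1$ normalizing $\Gamma$. As $\Sp(2g,\bZ)$ is its own normalizer in $\Sp(2g,\mathbb R)$, we get $\sigma=1$.
\end{proof}

\subsection{Deformations}
We begin with the interior. The following is a noncompact version of the vanishing theorem of Calabi and Vesentini \cite{CV60}; compare \cite{Pet17} for logarithmic rigidity. All coherent cohomology is algebraic.

\begin{Lemma}\label{lem:int}
$H^1(A_g^{\sm},T)=0$, where $T$ is the tangent bundle.
\end{Lemma}

\begin{proof}
Let $M=\Gamma(3)\backslash\bH_g$ be the level three cover, which is smooth. The preimage $M^\circ$ of $A_g^{\sm}$ is finite \'etale over $A_g^{\sm}$, and its complement has codimension at least three. Hence
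$$H^1(A_g^{\sm},T)\subset H^1(M^\circ,T)=H^1(M,T).$$

Let $\overline M$ be a smooth projective toroidal compactification with normal crossing boundary, and let $E$ be the Hodge bundle on it. The bundle $\Sym^2E^\vee$ is the canonical extension of $T_M$ \cite{FC90}. The higher Koecher principle of Lan \cite{Lan16} states that restriction from $\overline M$ to $M$ is an isomorphism on $H^i$ of canonical extensions of automorphic bundles, for $i<c-1$. Here $c$ is the codimension of the Satake boundary, so $c=g$. Thus
$$H^1(M,T)=H^1(\overline M,\Sym^2E^\vee).$$

Now consider the local system $V=\Sym^2R^1f_*\bC$, where $f$ is the universal abelian scheme over $M$. Its cohomology is computed by the logarithmic de Rham complex of its Deligne extension. The Hodge spectral sequence of this complex degenerates at $E_1$ \cite[Theorem VI.5.5]{FC90}. The graded piece $F^0/F^1$ of the complex is the single sheaf $\Sym^2E^\vee$, in degree zero. Therefore $H^1(\overline M,\Sym^2E^\vee)$ is a quotient of
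$$H^1(M,V)=H^1(\Gamma(3),\Sym^2\bC^{2g}).$$
This group vanishes, as does $H^1$ of any lattice in $\Sp(2g,\mathbb R)$, $g\ge2$, with coefficients in a finite dimensional complex representation \cite[Chapter IX]{Mar91}.
\end{proof}

\begin{Prop}\label{prop:rigid}
$\Ext^1(\Omega^1_A,\cO_A)=0$.
\end{Prop}

\begin{proof}
Put $U=A^{\sm}$. Since $A$ is normal, the structure sheaf of a first order deformation of $A$ is the pushforward of its restriction to $U$. So $\Ext^1(\Omega^1_A,\cO_A)$ injects into $H^1(U,T_U)$.

The inclusion $j:A_g^{\sm}=U\setminus D\to U$ is affine. Thus $H^1(U,j_*j^*T_U)=0$ by Lemma \ref{lem:int}, and $H^1(U,T_U)$ is a quotient of $H^0(U,j_*j^*T_U/T_U)$. The sheaf $j_*j^*T_U/T_U$ has an exhaustive increasing filtration whose graded pieces are $T_U(kD)|_{D\cap U}$ for $k\ge1$. It suffices to show that these vector bundles have no sections.

Pull back a section to $B_\tau\setminus B_\tau[2]$, for $\tau$ general. There $\cO(D)$ becomes $N$, and $T_U$ becomes the restriction of the tangent bundle of the total space of $\mathcal N$. On $B_\tau$, this tangent bundle is an iterated extension of trivial bundles and $N$. Since $\dim B_\tau\ge2$, our section extends to $B_\tau$. It is then a section of an iterated extension of copies of $N^{\otimes k}$ and $N^{\otimes(k+1)}$. It vanishes because $N$ is antiample. The images of the general $B_\tau$ are dense in $D$, so the original section is zero.
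\end{proof}

Lemmas \ref{lem:pi1} and \ref{lem:aut} and Proposition \ref{prop:rigid} are the hypotheses of Proposition \ref{prop:crit}. We conclude:

\begin{theorem}\label{thm:Ag}
For $g\ge12$, every variety equivalent to $A$ is birational to $A_g$.
\end{theorem}

\section{Changing the degree of a cyclic cover}\label{sec:covers}

This section proves Theorem \ref{intro3}. After two elementary relations, the essential case is that of odd degree $d$. There we construct a family of covers of degree $2d$ with two special members. One is quasi-\'etale over a cover of degree $d$, and the other is quasi-\'etale over a double cover.

Throughout, $Y$ is a smooth projective variety of positive dimension, and $L,L_1,L_2,\dots$ are ample and globally generated.

\subsection{Elementary relations}

\begin{Notation}
We write $Y(d,L)$ for the cover $w^d=F$ in the total space of $L$, where $F\in H^0(Y,dL)$ has smooth zero divisor. It is a smooth variety, well defined up to deformation, and $Y(1,L)=Y$. We write $Y(d_1,L_1;\dots;d_c,L_c)$ for the fiber product of general such covers. By Bertini's theorem it can be built one cover at a time, in any order. Pullbacks of line bundles are not shown in the notation.
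\end{Notation}

\begin{Lemma}\label{lem:elem}
We have $Y(2,L_1;2,L_2)\approx Y(2,L_1+L_2)$ and $Y(ab,L)\approx Y(a,bL;b,L)$.
\end{Lemma}

\begin{proof}
The quotient of $Y(2,L_1;2,L_2)$ by the diagonal involution is quasi-\'etale. It is the double cover branched along the union of the two branch divisors, and it has transversal $A_1$ singularities. Now apply Observation \ref{obs:family}.

For the second relation, factor $w^{ab}=F$ as $v^a=F$ and $w^b=v$. On $Y(a,bL)$ the section $v$ of $bL$ has smooth zero divisor, and we may deform it to a general section.
\end{proof}

\subsection{Pulling back graded covers}
Let $P=\bC[s_1,\dots,s_k]$ be graded by positive weights $a_i$. A \emph{graded cover} is a graded $P$-algebra $R$ which is finite and free over $P$, with $R_0=\bC$. Let $\sigma=(\sigma_i)$ with $\sigma_i\in H^0(Y,a_iL)$. On an open set where $L$ is trivial, $\sigma$ defines a map to $\Spec P$. The pullbacks of $\Spec R$ along these maps glue to a finite flat cover $Y_\sigma(R)\to Y$.

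\begin{Lemma}\label{lem:bertini}
If $\Spec R$ is canonical, then $Y_\sigma(R)$ is a canonical variety for general $\sigma$. If $R'\subset R$ are two such covers and $\Spec R\to\Spec R'$ is quasi-\'etale, then $Y_\sigma(R)\to Y_\sigma(R')$ is quasi-\'etale for general $\sigma$.
\end{Lemma}

\begin{proof}
Let $S$ be the vector space of all $\sigma$, and let $V\subset Y$ be an open set where $L$ is trivial. Since $L$ is globally generated, evaluation $V\times S\to\Spec P$ is smooth. So the total space of the family $Y_\sigma(R)$ over $S$ is locally smooth over $\Spec R$. It is therefore canonical, and subsets of codimension at least two in $\Spec R$ pull back to subsets of codimension at least two. Both properties pass to the general fiber over $S$; for the first, apply generic smoothness to a resolution.

Finally, the pushforward of the structure sheaf of $Y_\sigma(R)$ is the sum of $\cO_Y$ and negative multiples of $L$. So $Y_\sigma(R)$ is connected.
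\end{proof}

\subsection{A determinantal family}
Fix an odd number $d=2e+1\ge3$. Let $u,v,p,q$ be variables of degrees $1,1,e,e$, viewed as tautological coordinates on the total space $\mathbb E$ of $L\oplus L\oplus eL\oplus eL$. We use $3\times3$ matrices whose entries have degrees
$$(a_{ij})=\begin{pmatrix}1&1&e\\1&1&e\\e&e&d-2\end{pmatrix}.$$
Let $N_\infty$ be such a matrix of homogeneous polynomials in $\bC[u,v,p,q]$. We call it \emph{admissible} if its $2\times2$ minors vanish simultaneously only at the origin. This is an open condition. Let $N_0$ be a matrix of sections of the bundles $a_{ij}L$ on $Y$, and set
$$W(N_\infty,N_0)=\{\operatorname{rank}(N_\infty+N_0)\le1\}\subset\mathbb E,$$
with the scheme structure given by the $2\times2$ minors.

\begin{Lemma}\label{lem:det}
If $N_\infty$ and $N'_\infty$ are admissible, and $W(N_\infty,N_0)$ and $W(N'_\infty,N'_0)$ are canonical varieties, then these two varieties are equivalent.
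\end{Lemma}

\begin{proof}
The pairs $(N_\infty,N_0)$ with $N_\infty$ admissible form an open subset $T$ of a vector space. Let $\cW\subset\mathbb E\times T$ be the universal family. The top degree parts in $u,v,p,q$ of its equations are the minors of $N_\infty$. Locally on $T$, these generate all monomials of large degree. Hence $\cW$ is finite over $Y\times T$.

So $\cW$ has codimension at least four, which is the expected codimension. By \cite{HE71} it is Cohen--Macaulay of pure codimension four, and hence flat over $Y\times T$. Observation \ref{obs:family} applies.
\end{proof}

The same argument applies when $N_\infty$ is admissible and the entries of $N_0$ are homogeneous elements of a weighted polynomial ring $P$. It shows that the quotient of $P[u,v,p,q]$ by the minors of $N_\infty+N_0$ is a Cohen--Macaulay graded cover.

The first special member comes from the classical double cover of a symmetric determinantal hypersurface, as in \cite{Cat81}.

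\begin{Lemma}\label{lem:first}
Some $W(N_\infty,N_0)$, with $N_\infty$ admissible, is a canonical variety equivalent to $Y(d,L)$.
\end{Lemma}

\begin{proof}
Let $N_0=(m_{ij})$ be the generic symmetric matrix, let $P=\bC[m_{ij}]$, and let
$$N_\infty=\begin{pmatrix}u&v&p\\-v&u&q\\-p&-q&u^{d-2}\end{pmatrix}.$$
If $N_\infty$ has rank at most one, its symmetric part has rank at most two, so $u=0$. A skew matrix of rank at most one is zero. Thus $N_\infty$ is admissible. Let $R$ be the resulting graded cover, and put
$$R'=P[u]/\big(\det(\diag(u,u,u^{d-2})+N_0)\big).$$

Let $\Sigma$ be the variety of $3\times3$ matrices of rank at most one, and let $\Delta$ be the hypersurface of singular symmetric matrices. Use $u$ and the entries of $N_\infty+N_0$ as coordinates. Then $\Spec R\to\Spec R'$ is the product of $\bA^1$ with the symmetrization map $\Sigma\to\Delta$.

The hypersurface $\Delta$ is normal, and a quadratic form of rank two is a product of two linear forms, uniquely up to order and scaling. So $\Sigma\to\Delta$ is the quotient by transposition. The fixed locus has dimension three and $\dim\Sigma=5$, so this map is quasi-\'etale. The Segre cone $\Sigma$ is toric and Gorenstein, hence canonical. By Lemma \ref{lem:KM}, $\Delta$ is canonical too.

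By Lemma \ref{lem:bertini}, $Y_\sigma(R)\approx Y_\sigma(R')$ for general $\sigma$. The first variety is of the required form. The second is cut out in the total space of $L$ by a monic polynomial of degree $d$ in $u$. Varying its coefficients, we get $Y_\sigma(R')\approx Y(d,L)$ by Observation \ref{obs:family}.
\end{proof}

For the second member, let $P=\bC[\ell_1,\ell_2,h]$ with weights $1,1,d-2$. Put
$$\delta=\ell_1-\ell_2,\qquad a=(\ell_1\ell_2)^e,\qquad \beta=a^2-2(\ell_1+\ell_2)ah+\delta^2h^2.$$
The polynomial $\beta$ has degree $4e=2(d-1)$. Let $R''=P[t]/(t^2-\beta)$, with $\deg t=2e$.

\begin{Lemma}\label{lem:beta}
The hypersurface $\Spec R''$ is normal and canonical.
\end{Lemma}

\begin{proof}
With $b=\ell_1h$ and $c=\ell_2h$, we have
$$\beta=a^2+b^2+c^2-2ab-2ac-2bc,$$
a nondegenerate quadratic form in $a,b,c$. On the torus $\ell_1\ell_2h\ne0$ the monomial map $(a,b,c)$ is \'etale, so $\{\beta=0\}$ is smooth there. On each coordinate plane, $\beta$ restricts to a monomial. Hence $\Spec R''$ is singular only over the three coordinate axes, and it is normal.

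The grading action is transitive on each punctured axis. So along such an axis, $\Spec R''$ is locally the product of a smooth curve with the slice $h=1$, $\ell_1=1$ or $\ell_2=1$, and the slice has an isolated singularity. On the slice $h=1$ the quadratic part of $\beta$ is $\delta^2$. On the other two slices $\beta$ contains the monomial $h^2$. So these are singularities of type $A$.

It remains to treat the vertex. By \cite{Fle81,Wat83}, a normal graded Cohen--Macaulay ring with rational singularities away from the vertex has rational singularities if its $a$-invariant is negative. The $a$-invariant of $R''$ is
$$4e-(1+1+(2e-1)+2e)=-1.$$
Since $R''$ is Gorenstein, it is canonical.
\end{proof}

\begin{Lemma}\label{lem:second}
Some $W(N_\infty,N_0)$, with $N_\infty$ admissible, is a canonical variety equivalent to $Y(2,(d-1)L)$.
\end{Lemma}

\begin{proof}
Consider
$$N=N_\infty+N_0=\begin{pmatrix}u&\ell_1&v^e+p\\ \ell_2&v&u^e+q\\ v^e-p&u^e-q&4h\end{pmatrix},$$
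where $N_\infty$ is obtained by setting $\ell_1=\ell_2=h=0$. Up to sign, the minors of $N_\infty$ include $u(u^e\pm q)$ and $v(v^e\pm p)$. Their vanishing forces $u=v=0$, and then two further minors give $p=q=0$. So $N_\infty$ is admissible. Let $R$ be the resulting Cohen--Macaulay graded cover of $P$.

Let $\zeta\in\mu_d$ act by
$$(u,v,p,q)\mapsto(\zeta u,\ \zeta^{-1}v,\ \zeta^{-e}p,\ \zeta^eq).$$
This multiplies $N$ on both sides by $\diag(\zeta^{-e},\zeta^e,1)$, so $\mu_d$ acts on $R$ over $P$. We claim that $R^{\mu_d}\cong R''$.

Over the fraction field $K$ of $P$ the entry $\ell_1$ is invertible, so the ideal of minors is generated by the four equations
\begin{align*}
uv&=\ell_1\ell_2, & \ell_1(u^e+q)&=v(v^e+p),\\
\ell_1(v^e-p)&=u(u^e-q), & 4\ell_1h&=(v^e+p)(u^e-q).
\end{align*}
The second and third are linear in $p,q$. Given the first, their determinant is $\pm\ell_1\delta$, and their solution is
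$$\delta p=(\ell_1+\ell_2)v^e-2u^{e+1},\qquad \delta q=2v^{e+1}-(\ell_1+\ell_2)u^e.$$
Then $\delta(v^e+p)=2(\ell_1v^e-u^{e+1})$ and $\delta(u^e-q)=2(\ell_1u^e-v^{e+1})$. So the fourth equation becomes
$$u^d+v^d=F,\qquad\text{where } F:=(\ell_1+\ell_2)a-\delta^2h.$$
Therefore
$$R\otimes_PK=K[u]/\big(u^{2d}-Fu^d+(\ell_1\ell_2)^d\big),$$
and its ring of invariants is the quadratic $K$-algebra $K[u^d]$.

Now $t:=\delta h-pu^e$ is an invariant element of $R$. The formula for $\delta p$ gives $\delta t=u^d-v^d=2u^d-F$. Thus $t$ generates $K[u^d]$, and
$$\delta^2t^2=F^2-4(\ell_1\ell_2)^d=\delta^2\beta.$$
Since $R$ is free over $P$, the relation $t^2=\beta$ holds in $R$. So $R^{\mu_d}$ is a finite birational extension of the normal domain $R''$, and the claim follows.

A nontrivial element of $\mu_d$ fixes only points with $u=v=p=q=0$. At such points the minors give $\ell_1\ell_2=\ell_1h=\ell_2h=0$. Hence the action is free outside codimension two, and $\Spec R\to\Spec R''$ is \'etale there. It follows that the Cohen--Macaulay ring $R$ is regular in codimension one, so it is a normal domain. By Lemmas \ref{lem:KM} and \ref{lem:beta}, it is canonical.

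By Lemma \ref{lem:bertini}, $Y_\sigma(R)\approx Y_\sigma(R'')$ for general $\sigma$. The latter is a canonical double cover of $Y$ branched along a member of $|2(d-1)L|$. We conclude by Observation \ref{obs:family}.
\end{proof}

\begin{theorem}\label{thm:trade}
If $m=\sum_{i=1}^c(d_i-1)>0$, then $Y(d_1,L;\dots;d_c,L)\approx Y(2,mL)$.
\end{theorem}

\begin{proof}
First let $c=1$. We use induction on $d=d_1$, for all $Y$ and $L$ at once. The case $d=2$ is trivial, and for odd $d$ the statement follows from Lemmas \ref{lem:det}, \ref{lem:first} and \ref{lem:second}.

Otherwise $d=ab$ with $a,b\ge2$. Apply Lemma \ref{lem:elem}, then the inductive hypothesis over the base $Y(a,bL)$, and then over the base $Y(2,(b-1)L)$. We get
\begin{align*}
Y(ab,L)&\approx Y(a,bL;b,L)\approx Y(a,bL;2,(b-1)L)\\
&\approx Y(2,(a-1)bL;2,(b-1)L)\approx Y(2,(ab-1)L).
\end{align*}

For general $c$, replace the covers by double covers one at a time in the same way. Then merge them using Lemma \ref{lem:elem}.
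\end{proof}

\section{Complete intersections and standard surfaces}\label{sec:ci}

We now reduce complete intersections to double covers, and compare double covers with products of curves.

\subsection{Reduction to double covers}
The degeneration in the next proof is that of Mori \cite{Mor75}.

\begin{Prop}\label{prop:red}
Let $Z$ be smooth and projective of dimension $n+c$, with $n\ge2$, and let $H$ be very ample on $Z$. Let $X\subset Z$ be a smooth complete intersection of members of $|d_1H|,\dots,|d_cH|$, and let $Y$ be the intersection of $c$ general members of $|H|$. If $m=\sum(d_i-1)>0$, then $X\approx Y(2,mH)$.
\end{Prop}

\begin{proof}
Let $\ell_1,\dots,\ell_c$ be the equations of $Y$, and let $F_i\in H^0(Z,d_iH)$ be general. In the product of $\bA^1_s$ with the total space of $H^{\oplus c}$, consider the equations
$$w_i^{d_i}=F_i,\qquad sw_i=\ell_i\qquad(1\le i\le c).$$
They define a projective family over $\bA^1$. The fiber at $s=0$ is $Y(d_1,H;\dots;d_c,H)$, which is smooth of the expected dimension. So the family is smooth over a neighborhood of $0$. For $s\ne0$, the fiber is the complete intersection $\{\ell_i^{d_i}=s^{d_i}F_i\}$ in $Z$. All smooth complete intersections of these degrees are deformation equivalent, so Theorem \ref{thm:trade} applies.
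\end{proof}

\subsection{Double covers of projective space}

\begin{Lemma}\label{lem:Pn}
Let $n\ge2$ and $m\ge1$. If $m\le n$, then $\bP^n(2,\cO(m))\approx\bP^n$. If $m>n$, then $\bP^n(2,\cO(m))\approx C^n$ for a curve $C$ of genus $m-n$.
\end{Lemma}

\begin{proof}
Suppose $m\le n$. Let $B$ be the hypersurface $x_0F_{2m-1}+F_{2m}=0$, where $F_j$ is a general form of degree $j$ in $x_1,\dots,x_n$. It is smooth except possibly at one point, which is an ordinary point of multiplicity $2m-1$. Blowing up this point gives a log resolution of $(\bP^n,\frac12B)$, and the exceptional divisor has log discrepancy $n-m+\frac12>0$. So the double cover
$$t^2=x_0F_{2m-1}+F_{2m}$$
is canonical by Lemma \ref{lem:KM}. Solving for $x_0$ shows that it is rational. Now use Observation \ref{obs:family}.

Suppose $m>n$. Let $C$ be a double cover of $\bP^1$ branched at $2(m-n)+2$ points. The group $G=(\bZ/2)^n\rtimes S_n$ of signed permutations acts on $C^n$, with quotient $\Sym^n\bP^1=\bP^n$. The elements which fix a divisor pointwise are exactly the reflections of $G$, and these have determinant $-1$. So if $G^+$ is the kernel of the determinant, then $C^n\to V:=C^n/G^+$ is quasi-\'etale.

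The normal double cover $V\to\bP^n$ is branched along the images of the fixed divisors of the reflections. These are the discriminant, of degree $2n-2$, and one hyperplane for each branch point of $C$. The total degree is $2m$. The variety $V$ is klt and Gorenstein, hence canonical, and Observation \ref{obs:family} applies again.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $X\subset\bP^{n+c}$ be a smooth complete intersection of dimension $n\ge2$, with $\omega_X\cong\cO_X(k)$. Then $X\approx\bP^n$ if $k<0$, and $X\approx C^n$ with $C$ of genus $k+1$ if $k\ge0$.
\end{theorem}

\begin{proof}
Let $d_i$ be the degrees and let $m=\sum(d_i-1)$, so that $k=m-n-1$. If $m=0$ then $X=\bP^n$. Otherwise combine Proposition \ref{prop:red} and Lemma \ref{lem:Pn}.
\end{proof}

All products of $n$ elliptic curves are deformation equivalent. All products of $n$ curves of genus at least two are equivalent by deformations and \'etale covers. This gives the last assertion of Theorem \ref{intro2}.

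\subsection{Double covers of arbitrary surfaces}
The double plane in the next proof is familiar from the study of Galois closures of generic projections \cite{MT87}.

\begin{Prop}\label{prop:surf}
Let $Y$ be a smooth projective surface and let $H$ be very ample. Then $Y(2,kH-K_Y)$ is a standard surface of general type for all $k\gg0$.
\end{Prop}

\begin{proof}
Let $f:Y\to\bP^2$ be a general projection given by $H$. If $f$ has degree one, use Lemma \ref{lem:Pn}. Otherwise, by \cite{CF11}, $f$ is simply ramified over the general point of its branch curve $B$, and $B$ has only nodes and cusps. The degree $b$ of $B$ is even, by the Riemann--Hurwitz formula over a general line. Write $f^*B=2R+B_1$, where $R\in|K_Y+3H|$ is the ramification curve. Then $B_1$ is reduced and has no component in common with $R$.

Take $k\ge1$ such that $2k+6>b$ and $kH-K_Y$ is ample and globally generated. Let $B'$ be a general plane curve of degree $2k+6-b$. The double plane $V$ branched along $B+B'$ has only $A_1$ and $A_2$ singularities. So $V\approx\bP^2(2,\cO(k+3))$, which is equivalent to the square of a curve of genus $k+1$ by Lemma \ref{lem:Pn}.

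The normalization $X_0$ of $Y\times_{\bP^2}V$ is the double cover of $Y$ branched along the reduced curve
$$B_1+f^*B'\in|2(kH-K_Y)|,$$
with square root $kH-K_Y$. The map $X_0\to\bP^2$ has ramification index two along every curve over $B+B'$, and it is unramified along all other curves. The same holds for $V\to\bP^2$. Hence $X_0\to V$ is quasi-\'etale, and $X_0$ is canonical by Lemma \ref{lem:KM}. Therefore
$$Y(2,kH-K_Y)\approx X_0\approx V.$$
Finally, the canonical class of $Y(2,kH-K_Y)$ is the pullback of $kH$, so it is ample.
\end{proof}

\begin{Cor}\label{cor:surfaces}
\begin{enumerate}
\item The fundamental group of any smooth projective variety is that of a smooth standard surface of general type.
\item Let $Z$ be smooth and projective of dimension $c+2$, with $H$ very ample and $K_Z\sim aH$ for some $a\in\bZ$. If $\sum d_i$ is sufficiently large, then every smooth complete intersection of members of $|d_1H|,\dots,|d_cH|$ is standard.
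\end{enumerate}
\end{Cor}

\begin{proof}
(1) By the Lefschetz theorem, the group is $\pi_1(Y)$ for a smooth projective surface $Y$. A double cover of $Y$ branched along a smooth ample curve has the same fundamental group \cite{Cor81}. Apply Proposition \ref{prop:surf}.

(2) In the notation of Proposition \ref{prop:red} we have $K_Y\sim(a+c)H$. Thus $mH\sim kH-K_Y$ for $k=m+a+c$, and Proposition \ref{prop:surf} applies once $m$ is large.
\end{proof}

\end{document}
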